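# An elementary proof of the Friedl–Schreve–Tillmann theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedl, Schreve and Tillmann proved that if the fundamental group of an irreducible 3-manifold has a presentation with two generators and one relator, then the marked Thurston polytope can be read off from the relator. The known proofs use the virtual fibering theorem and Reidemeister or $L^2$-torsion. We give a proof by towers of double covers and Euler characteristic counts.

## 1. Introduction

### The theorem

Let $N$ be a compact, connected, orientable, irreducible 3-manifold. Suppose that $G=\pi_1N$ has a presentation $\pi=\langle x,y\mid r\rangle$ with $r$ nonempty and cyclically reduced. Write $\bar g$ for the image of $g\in G$ in $V=H_1(G;\mathbb R)$.

For a compact surface $\Sigma$, let $\chi_-(\Sigma)$ be the sum of $\max(-\chi,0)$ over its components. The Thurston norm $\|\phi\|$ of $\phi\in H^1(N;\mathbb Z)$ is the least $\chi_-$ of a properly embedded oriented surface dual to $\phi$.

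A *marked polytope* is a polytope with some of its vertices marked. Thurston [Th] showed that there is a symmetric marked polytope $\mathcal M_N$ in $V$ with $\max_{\mathcal M_N}\phi=\frac12\|\phi\|$. A nonzero class is fibered exactly when it attains its maximum on $\mathcal M_N$ at a single point, and that point is a marked vertex.

For $0\ne\lambda\in\mathbb ZG$, let $\mathcal M(\lambda)$ be the convex hull in $V$ of the support of $\lambda$. A vertex is marked if the part of $\lambda$ lying over it has the form $\pm g$. A vertex of a Minkowski sum is marked if both its summands are. The Friedl–Tillmann polytope $\mathcal M_\pi$ ([FT], [FST, §2]) is defined, up to translation, by

$$\mathcal M_\pi+\mathcal M(x-1)=\mathcal M(r_y),\tag{1}$$

where $r_y=\partial r/\partial y\in\mathbb ZG$ is the Fox derivative.

When $b_1(G)=1$, the definition first replaces $\pi$ by a presentation with $\bar y=0$. We assume this has been done. Cyclically reducing the new relator only translates $\mathcal M(r_y)$. So in all cases $r$ is cyclically reduced and $\bar x\neq0$.

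**Theorem** (Friedl–Schreve–Tillmann [FST]). *The marked polytopes $\mathcal M_N$ and $\mathcal M_\pi$ agree up to translation.*

For the solid torus, $r=y^{\pm1}$ and (1) has no solution. One must either exclude this case or define $\mathcal M_\pi$ to be a marked point, which makes the theorem trivial there. From now on $N$ is not a solid torus.

### Previous proofs

The proof in [FST] has three parts.

- One inclusion comes from the theorem of Friedl and Vidussi [FV] that twisted torsion detects the Thurston norm, together with duality for twisted torsion.
- The other comes from noncommutative torsion, after a proof that $G$ is residually torsion-free elementary amenable.
- The markings come from [FT] and [BNS].

Both inclusions rest on Agol's fibering criterion [Ag1] and the virtually special theorem of Agol [Ag2], Liu, Przytycki and Wise.

A second proof identifies both polytopes with the $L^2$-torsion polytope of Friedl and Lück [FL]; see [FLT, §3]. It also uses virtual fibering.

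Using skew fields, Henneke and Kielak [HK] showed that the width of $\mathcal M_\pi$ in a primitive direction $\phi$ is one less than the least rank of an edge group in a splitting dual to $\phi$. This bounds the width above by the norm. Every earlier proof of the opposite bound that I know uses virtual fibering. Friedl, Silver and Williams [FSW] proved the corresponding bound for splittings of knot groups, and remarked that to their knowledge classical 3-manifold methods do not suffice for it. The recent paper [JKS] also takes the link with the Thurston norm from work of Friedl and Lück.

### What is new

We prove the whole theorem, including the symmetry of $\mathcal M_\pi$ and the markings. The proof uses no virtual specialness, virtual fibering, geometrization, sutured hierarchies, torsion, skew fields or $L^2$-invariants. Beyond the definitions above and textbook topology and group theory, it uses four classical facts.

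* **(F1) The sphere and loop theorems** [He, Ch. 4]. An orientable irreducible 3-manifold with infinite fundamental group is aspherical. Two-sided incompressible surfaces in it are $\pi_1$-injective. So are its boundary tori, unless it is a solid torus.
* **(F2) Stallings' product theorem** ([St], [He, Ch. 10]). Suppose $\partial N$ consists of tori. Let $S\subset N$ be a connected, nonseparating, two-sided, $\pi_1$-injective, properly embedded surface with $\chi(S)\le0$. Let $M$ be $N$ cut along $S$. If $\pi_1S\to\pi_1M$ is onto for one of the two copies of $S$, then $S$ is a fiber of a fibration of $N$ over the circle.
* **(F3) Weinbaum's theorem** [We]. No proper nonempty subword of $r$ is trivial in $G$.
* **(F4) Orderability** ([HS], [BRW, Thm. 1.1]). The fundamental group of a compact orientable irreducible 3-manifold with $b_1>0$ has a left-invariant total order.

The idea is to exhaust a free abelian cover in two ways: by subcomplexes coming from the presentation, and by submanifolds cut out by norm-minimizing surfaces. A tower compares the Euler characteristics of the two exhaustions, once in each direction. Exhausting by intervals measures the width of the polytope. Exhausting by triangles also detects its symmetry, with the formula $\chi(B)=\frac12\chi(\partial B)$ replacing torsion duality.

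Several ingredients are borrowed. Towers are due to Papakyriakopoulos [Pa], with double covers to Shapiro and Whitehead [SW], and for 2-complexes to Howie [Ho]. The exhaustion by intervals goes back to Magnus. Lemma 7 is a relative version of an argument of Helfer and Wise [HW]; see also [LW]. Proposition C is Brown's criterion [Br], in the form used in [FT]. All of these are proved below in the form needed.

## 2. Reduction to three propositions

Put $h(\phi)=\max_{\mathcal M_\pi}\phi$. A *frame* is a tuple $(\phi_0,\dots,\phi_d)$ of homomorphisms $G\to\mathbb Z$, with $d\in\{1,2\}$, such that $\sum\phi_i=0$ and $(\phi_1,\dots,\phi_d)\colon G\to\mathbb Z^d$ is onto. The frames with $d=1$ are the pairs $(-\phi,\phi)$ with $\phi$ primitive.

**Proposition A.** *If $\phi$ is primitive, then $\|\phi\|\le h(\phi)+h(-\phi)$.*

**Proposition B.** *For every frame, $\sum h(\phi_i)\le\frac12\sum\|\phi_i\|$.*

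**Proposition C.** *A primitive class $\phi$ with $\phi(x)\ne0$ is fibered if and only if the part of $r_y$ on which $\phi$ is maximal has the form $\pm g$.*

*Proof of the Theorem.* If $b_1(G)=1$, Propositions A and B say that the two polytopes are intervals of the same length.

Suppose $b_1(G)=2$, and put $\delta(\phi)=h(\phi)-\frac12\|\phi\|$. For a frame $(\phi_0,\phi_1,\phi_2)$, the two propositions give

$$\delta(\phi_i)+\delta(-\phi_i)\ge0\quad(i=0,1,2),\qquad \sum\delta(\phi_i)\le0,\qquad\sum\delta(-\phi_i)\le0 .$$

All of these must therefore be equalities. So $\delta$ is odd on primitive classes, and $\delta(\phi_1+\phi_2)=\delta(\phi_1)+\delta(\phi_2)$ for every basis $\phi_1,\phi_2$ of $H^1(G;\mathbb Z)$. By the Euclidean algorithm, $\delta$ agrees with one linear function on all primitive classes. By homogeneity and continuity, $\delta$ is linear. Polytopes whose support functions differ by a linear function are translates.

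Now let $v$ be a vertex of $\mathcal M_\pi$. Choose a primitive $\phi$ with $\phi(x)\ne0$ that is maximal on $\mathcal M_\pi$ only at $v$. Both vertices of $\mathcal M(x-1)$ are marked. So by (1), $v$ is marked exactly when the vertex of $\mathcal M(r_y)$ maximizing $\phi$ is marked. By Proposition C this happens exactly when $\phi$ is fibered, that is, when the corresponding vertex of $\mathcal M_N$ is marked. ∎

## 3. Preliminaries

Fix a left-invariant order $<$ on $G$, using (F4).

**Lemma 1.** *If $\lambda,\nu\in\mathbb ZG$ are nonzero, so is $\lambda\nu$. If moreover $\nu$ has at least two terms, so does $\lambda\nu$.*

*Proof.* Consider the products $ab$ with $a\in\operatorname{supp}\lambda$ and $b\in\operatorname{supp}\nu$. The largest occurs only once, because its factor $b$ must be the largest element of $\operatorname{supp}\nu$. Likewise the smallest occurs only once. These two products differ if $\nu$ has at least two terms. ∎

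### The presentation complex

Let $X$ be the presentation complex of $\pi$. Its universal cover $\widetilde X$ has vertex set $G$. Let $e_g$ be the $y$-edge from $g$ to $gy$, and let $\sigma$ be the 2-cell based at $1$. By (F3), the boundary of $\sigma$ is an embedded circuit. So, without cancellation,

$$r_y=\sum_{a\in R}\pm a,\qquad R=\{a\in G: e_a\subset\partial\sigma\}.$$

The set $R$ is nonempty because $\bar x\ne0$.

Between consecutive $y$-edges the circuit spells a power of $x$, along which any $\phi$ is monotone. So the maximum of $\phi$ over the vertices of $\sigma$ is attained on a $y$-edge. Writing $t^+=\max(t,0)$ and using (1), we get

$$\max_\sigma\phi=\max_R\phi+\phi(y)^+=h(\phi)+\phi(x)^++\phi(y)^+.\tag{2}$$

The $y$-part of the boundary of a 2-chain $\lambda\sigma$ is $\lambda r_y$. By Lemma 1, $H_2(\widetilde X;\mathbb Z)=0$, so $X$ is aspherical. By (F1), $N\simeq X$. Hence $N$ is not closed, and $\chi(\partial N)=2\chi(X)=0$. Irreducibility excludes boundary spheres. So $\partial N$ consists of tori, and they are $\pi_1$-injective.

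### Surfaces

**Lemma 2.** *Every primitive class $\phi$ is dual to a connected $\pi_1$-injective surface $S$ with $-\chi(S)=\|\phi\|$, whose boundary curves have infinite order in $G$.*

*Proof.* Take a norm-minimizing surface. Cap off the boundary curves that are inessential in $\partial N$, innermost first, and then compress as long as possible. This preserves the class and does not increase $\chi_-$.

The fundamental group of the dual graph of the surface is a free quotient of $G$. It is cyclic, since the free group of rank two is Hopfian. So each component of the surface is dual to $0$ or $\pm\psi$, for a single class $\psi$. As $\phi$ is primitive, some component $S$, suitably oriented, is dual to $\phi$.

It is not a sphere, since $N$ is irreducible. It is not a disc, since its boundary curves are essential in $\pi_1$-injective tori. ∎

### Two exhaustions

Fix a frame, and let $\widehat X$ and $\widehat N$ be the corresponding $\mathbb Z^d$-covers.

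Choose surfaces $S_i$ for the $\phi_i$ as in Lemma 2. Choose maps $N\to\mathbb R/\mathbb Z$ inducing $\phi_i$, with $S_i$ the regular preimage of $0$, and lift them to $f_i\colon\widehat N\to\mathbb R$. If $d=1$, take $S_0=S_1$ with the opposite orientation, and $f_0=-f_1$. If $d=2$, put the $S_i$ and their boundaries in general position.

For an integer $k>0$, define

* $X_k\subset\widehat X$ to be the union of the cells all of whose vertices satisfy $\phi_i\le k$ for every $i$;
* $N_k=\{z\in\widehat N: f_i(z)\le k\text{ for every }i\}$.

These compact sets exhaust the two covers. For large $k$, the set $N_k$ is a 3-manifold with corners.

Lift a pair of inverse based homotopy equivalences, and the homotopies between their composites and the identities. This gives proper equivariant maps $\alpha\colon\widehat N\to\widehat X$ and $\beta\colon\widehat X\to\widehat N$, and proper homotopies $\beta\alpha\simeq\mathrm{id}$ and $\alpha\beta\simeq\mathrm{id}$. By equivariance there is an integer $c>0$ such that, for all $k$,

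$$\alpha(N_k)\subset X_{k+c},\qquad\beta(X_k)\subset N_{k+c}.$$

**Lemma 3.** *Let $k$ be large.*

1. *If $d=1$, then $-\chi(X_k)=\sum h(\phi_i)$, and $X_k$ is connected.*
2. *If $d=2$, then $-\chi(X_k)=3k\sum h(\phi_i)+O(1)$, and $X_k$ lies in one component of $X_{k+c'}$, for a constant $c'$.*

*Proof.* For a cell of $X$, choose a lift $\kappa$ and put $\mu=\sum_i\max_\kappa\phi_i$. The translate of $\kappa$ by $v\in\mathbb Z^d$ lies in $X_k$ exactly when the integers $k-\max_\kappa\phi_i-\phi_i(v)$ are all nonnegative. As $v$ varies, these run once over all integer tuples with sum $(d+1)k-\mu$. So the number of lifts in $X_k$ is

$$2k+1-\mu\quad(d=1),\qquad\binom{3k+2-\mu}{2}=\binom{3k+2}{2}-3k\mu+O(1)\quad(d=2).$$

Take the alternating sum over the four cells of $X$. The terms independent of $\mu$ cancel. By (2), the alternating sum of the $\mu$ is $\sum h(\phi_i)$. This proves both formulas.

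For $d=1$, the vertices of $\widehat X$ are the integers, and its edges have coprime lengths $m=|\phi_1(x)|$ and $n=|\phi_1(y)|$. If $mn=0$, consecutive vertices are adjacent. Otherwise, on any $m+n$ consecutive vertices, the steps $+m$ and $-n$ realize addition of $m$ modulo $m+n$, which is transitive. So every long interval of vertices spans a connected subcomplex.

For $d=2$, the 1-skeleton of $\widehat X$ is the square grid. Any two vertices are joined by an edge path within distance 2 of the segment between them. Since the $\phi_i$ are linear, this gives $c'$. ∎

### Towers

From now on, homology groups have $\mathbb F_2$ coefficients. Classes of oriented surfaces remain integral.

**Lemma 4.** *Let $Q$ be $\widehat X$, or $\widehat N$ with a triangulation lifted from $N$. Let $u\colon Z\to Q$ be a map from a compact, connected, locally path-connected space. Then there is a tower*

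$$Q\supset Y_0\leftarrow Y_0'\supset Y_1\leftarrow Y_1'\supset\dots\supset Y_m=Y$$

*of finite connected subcomplexes and double covers, and a lift $\tilde u\colon Z\to Y$ of $u$ that is surjective on $H_1$.*

*Proof.* Let $Y_0$ be the smallest subcomplex containing $u(Z)$. If $Z\to Y_j$ is not surjective on $H_1$, it lifts to a connected double cover $Y_j'$. Let $Y_{j+1}$ be the smallest subcomplex containing the image of that lift.

The map $Y_{j+1}\to Y_j$ is onto. It is not injective, because a connected double cover has no section. So the number of cells increases at each step.

This number is also bounded. Triangulate $Q$, and cover $Z$ by finitely many connected open sets, each mapped by $u$ into the open star of a vertex. Since $Y_j\to Q$ is locally injective, each of these sets lifts into a single open star of $Y_j$, no larger than the star below it. So the image of $Z$ meets boundedly many cells, and $Y_j$ is the union of their closures. Hence the process stops. ∎

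We use the lemma with the following observation. Let $Z$ and $Y$ be connected, with finite-dimensional homology vanishing above degree 2. Since $\chi=1-\dim H_1+\dim H_2$,

$$\text{if }Z\to Y\text{ is surjective on }H_1\text{ and injective on }H_2,\text{ then }\chi(Y)\ge\chi(Z).\tag{3}$$

## 4. Proof of Proposition A

As in the proof of Dehn's lemma, we find a surface in the boundary of the top of a tower and push it down. The next lemma does the pushing. The inequality of norms it implies is also a consequence of Gabai's work [Ga], which we do not need.

**Lemma 5.** *Let $q\colon W'\to W$ be a double cover of oriented 3-manifolds. Let $\Sigma\subset W'$ be a compact, oriented, properly embedded surface, with $q$ injective on $\partial\Sigma$. Then $W$ contains a compact, oriented, properly embedded surface that has boundary $q(\partial\Sigma)$, is homologous to $q(\Sigma)$ relative to that boundary, and has $\chi_-\le\chi_-(\Sigma)$.*

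*Proof.* Let $\tau$ be the deck involution. After a small isotopy fixing $\partial\Sigma$, the surfaces $\Sigma$ and $\tau\Sigma$ meet transversely in circles.

No such circle is $\tau$-invariant. Indeed, the orientation of $W'$ and the ordered pair $(\Sigma,\tau\Sigma)$ orient the circle. The map $\tau$ preserves the orientation of $W'$ and swaps the two surfaces. So it would reverse an invariant circle, and would have a fixed point.

Suppose some intersection circle bounds a disc in $\tau\Sigma$, and let $D$ be an innermost such disc. Then $D\cap\Sigma=\partial D$, and $D\cap\tau D\subset\partial D\cap\tau\partial D=\emptyset$. Surger $\Sigma$ along $D$, inside a neighbourhood of $D$ disjoint from its $\tau$-image. This preserves the boundary and the class, and does not increase $\chi_-$. It removes the intersection circles $\partial D$ and $\tau\partial D$, and creates no new ones. So we may assume that no intersection circle bounds a disc in $\tau\Sigma$ or, by symmetry, in $\Sigma$.

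Now $q(\Sigma)$ is immersed, with double circles and no triple points. Oriented cut-and-paste along these circles gives an embedded surface with the same boundary and class. The pieces of $\Sigma$ adjacent to a cut have $\chi\le0$, and they are reglued along circles. So the components they form have $\chi\le0$ both before and after, with the same total. Thus $\chi_-$ is unchanged. ∎

*Proof of Proposition A.* Use the frame $(-\phi,\phi)$. Put $w=h(\phi)+h(-\phi)\ge0$, and let $S=f_1^{-1}(0)$. This is a lift of $S_1$ that separates $\widehat N$.

*Step 1: the tower.* The map $\beta$ and the homotopy $\beta\alpha\simeq\mathrm{id}$ define a proper retraction $u$ from the mapping cylinder of $\alpha$ onto $\widehat N$. This cylinder is exhausted by the mapping cylinders $Z_k$ of $\alpha\colon N_k\to X_{k+c}$.

By Lemma 3, for large $k$ the space $Z_k\simeq X_{k+c}$ is connected and has $\chi(Z_k)=-w$. The map $u|Z_k$ is injective on $H_2$, because $\widehat X$ has no 3-cells and $\beta$ is a homotopy equivalence.

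Choose a large $j$ with $u^{-1}(N_1)\subset Z_j$, and then $k>j$ with $u(Z_j)\subset N_k$. Apply Lemma 4 to $u|Z_k$. Thicken the tower in the usual way. Let $W_0$ be a regular neighbourhood of $Y_0$ in $\widehat N$. Inductively, extend the double cover of $Y_i$ to $W_i'\to W_i$, and let $W_{i+1}$ be a regular neighbourhood of $Y_{i+1}$ in $W_i'$.

At the top we obtain a compact, connected, oriented 3-manifold $W$, an immersion $p\colon W\to\widehat N$, and a lift $\tilde u\colon Z_k\to W$ that is surjective on $H_1$.

*Step 2: $\chi_-(\partial W)\le2w$.* Cap off the boundary spheres of $W$ with balls, giving $W^*$. If $W^*$ is closed, then $\chi_-(\partial W)=0$ and we are done. Otherwise $H_3(W^*)=0$. Since $\pi_2\widehat N=0$, the map $p$ extends over $W^*$. So $Z_k\to W^*$ is injective on $H_2$, as well as surjective on $H_1$. By (3),

$$\chi_-(\partial W)=-\chi(\partial W^*)=-2\chi(W^*)\le-2\chi(Z_k)=2w .$$

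*Step 3: half of $\partial W$.* The restriction $s=\tilde u|N_k$ is a section of $p$ over $N_k$. So $s(S)$ is a connected properly embedded surface in $W$, with neighbourhood $s(N_1)$.

On the connected space $Z_j$, the maps $\tilde u$ and $s\circ u$ are lifts of $u$ that agree on $N_j$. Since $p$ is locally injective, they coincide. In particular they coincide on $u^{-1}(N_1)$. So for any loop $\gamma$ in $Z_k$, the mod 2 intersection number of $\tilde u\gamma$ with $s(S)$ equals that of $u\gamma$ with $S$, which is zero. Such loops generate $H_1(W)$. Therefore $s(S)$ separates $W$.

The two sides meet $\partial W$ in surfaces $\Sigma^+$ and $\Sigma^-$. Each has boundary $s(\partial S)$ and, suitably oriented, is homologous to $s(S)$ relative to that boundary. Neither has a disc component, since the curves of $\partial S$ are nontrivial in $G$. Hence

$$\chi_-(\Sigma^+)+\chi_-(\Sigma^-)=\chi_-(\partial W)\le2w.$$

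Take one of them with $\chi_-\le w$, and push its interior into the interior of $W$.

*Step 4: descent.* The boundary of this surface maps injectively into $\partial N$. So Lemma 5 applies at every level of the tower. It yields a compact embedded surface in $\widehat N$, homologous to $S$, with boundary $\partial S$ and with $\chi_-\le w$.

Being compact, this surface embeds in the cyclic cover $\widehat N/2^n\mathbb Z$ for large $n$. A further $n$ applications of Lemma 5 give a surface in $N$ that is dual to $\phi$ and has $\chi_-\le w$. ∎

## 5. Proof of Proposition B

We now exchange the roles of $N$ and $X$. Fix a frame. First we estimate the complexity of $\partial N_k$.

**Lemma 6.** *Let $k$ be large. If $d=1$, then $\chi_-(\partial N_k)\le\sum\|\phi_i\|$. If $d=2$, then $\chi_-(\partial N_k)\le3k\sum\|\phi_i\|+O(1)$.*

*Proof.* The closed surface $\partial N_k$ is the union of $F_\partial=N_k\cap\partial\widehat N$ and the faces $F_i=N_k\cap f_i^{-1}(k)$. The function $\sum f_i$ is invariant under the deck group, so it is bounded. Hence no point lies in all $d+1$ faces. Call the components of the 1-manifolds $F_i\cap F_j$ *corners*, and let $n$ be their number.

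By Lemma 2, no circle of $f_i^{-1}(k)\cap\partial\widehat N$ is null-homotopic in $\widehat N$. This has two consequences.

First, $\chi(F_\partial)\ge0$. Suppose a circle in the interior of $F_\partial$ bounds a disc in $\partial\widehat N$. The disc lies in $F_\partial$, since otherwise it would contain a circle of some $f_i^{-1}(k)$. So each component of $F_\partial$ is $\pi_1$-injective in a cover of a torus. It has abelian fundamental group, and hence $\chi\ge0$.

Second, every sphere in $\partial N_k$ contains a corner. On a sphere without corners, any curve of $\partial F_\partial$ would be a null-homotopic circle of some $f_i^{-1}(k)\cap\partial\widehat N$. So such a sphere would be a whole component of $\partial\widehat N$ or of some $f_i^{-1}(k)$. But these components cover surfaces with $\chi\le0$.

The surface $F_\partial$ meets the union of the faces in circles. Each corner has $\chi\le1$, and there are at most $n$ spheres. Therefore

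$$\chi_-(\partial N_k)\le-\chi(\partial N_k)+2n\le-\sum\chi(F_i)+3n.$$

If $d=1$, then $n=0$ and $F_i\cong S_i$, and we are done.

Let $d=2$. Any two of the $\phi_i$ are coordinates on the deck group. So for large $k$, the set $F_i\cap F_j=\{f_i=f_j=k\}$ is a copy of $S_i\cap S_j$. Thus $n$ is independent of $k$.

Consider the lifts to $f_0^{-1}(k)$ of a point of $S_0$. They form one orbit of a deck transformation that changes $(f_1,f_2)$ by $(1,-1)$, and on them $f_1+f_2=-k+O(1)$. So $3k+O(1)$ of them satisfy $f_1,f_2\le k$. Triangulate $S_0$ with $S_0\cap S_1$ and $S_0\cap S_2$ as subcomplexes, and count lifts of simplices. This gives

$$\chi(F_0)=3k\chi(S_0)+O(1)=-3k\|\phi_0\|+O(1).$$

The other two faces are counted in the same way. ∎

**Lemma 7.** *Let $p\colon Y\to\widehat X$ be the map from the top of a tower as in Lemma 4. If $p$ has a section $s$ over $X_k$, then $\chi(Y)\le\chi(X_k)$.*

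*Proof.* *Step 1: top edges.* Put $\rho(g)=\max_i\big(\phi_i(g)+\phi_i(y)^+\big)$. The edge $e_g$ projects into $X_k$ exactly when $\rho(g)\le k$.

Order the $y$-edges $e_g$ of $\widetilde X$ by the value of $\rho(g)$, breaking ties by the order $<$ on $G$. This total order is invariant under $\pi_1\widehat X$. Call the largest $y$-edge of a 2-cell its *top edge*. By (2), a 2-cell projects into $X_k$ whenever its top edge does.

Distinct 2-cells have distinct top edges. Suppose $e_g$ were the top edge of both $ga^{-1}\sigma$ and $gb^{-1}\sigma$, where $a,b\in R$ and $t=a^{-1}b\ne1$. The first cell contains $e_{gt}$ and the second contains $e_{gt^{-1}}$, so both of these edges are smaller than $e_g$. Since $\rho$ is a convex function of $\bar g$,

$$\rho(gt)+\rho(gt^{-1})\ge2\rho(g).$$

So the three values of $\rho$ are equal. Then $gt<g$ and $gt^{-1}<g$. This gives both $t<1$ and $t^{-1}<1$, which is impossible.

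Lift $p$ to a map $\widetilde Y\to\widetilde X$ of universal covers, and pull back the choice of top edges. By invariance, the choice descends to $Y$ and to $\widehat X$. Since $p$ is locally injective, distinct 2-cells of $\widetilde Y$, and hence of $Y$, have distinct top edges.

The set $A=s(X_k)$ is a subcomplex of $Y$ isomorphic to $X_k$. Suppose a 2-cell $\kappa$ of $Y$ has its top edge in $A$. Then $p(\kappa)$ lies in $X_k$, and $sp(\kappa)$ has the same top edge as $\kappa$. So $\kappa=sp(\kappa)$ lies in $A$.

*Step 2: counting.* Delete from $Y$ each open 2-cell outside $A$, together with its open top edge. By Step 1, what remains is a subcomplex $Y^\circ\supset A$ with $\chi(Y^\circ)=\chi(Y)$. It is obtained from $A$ by adding vertices and edges. The components of $Y^\circ$ that meet $A$ have total Euler characteristic at most $\chi(A)$. The other components are graphs, so it suffices to show that none of them is a tree.

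Suppose one is, and lift it to a finite tree $T\subset\widetilde Y$. Let $E$ be the set of edges of $\widetilde Y$ with exactly one endpoint in $T$. This set is finite. It is nonempty, because $\widetilde Y$ is connected and has vertices over $A$. Every edge in $E$ covers a deleted edge, so it is the top edge of a 2-cell.

Choose $e\in E$ with the smallest image in $\widetilde X$. The boundary circuit of its 2-cell must both enter and leave $T$, so it contains a second edge of $E$. That edge is a $y$-edge, and its image is smaller than that of the top edge $e$. This is a contradiction. ∎

*Proof of Proposition B.* Let $k$ be large. By Lemma 3, there is $l=k+O(1)$ such that $\beta(X_k)$ lies in one component of $N_l$. Add to this component all its relatively compact complementary regions that miss $\partial\widehat N$.

The result is a compact connected 3-manifold $B$, whose boundary is a nonempty union of components of $\partial N_l$. Each remaining complementary region has noncompact closure or meets $\partial\widehat N$. So $H_3(\widehat N,B)=0$, and $H_2(B)\to H_2(\widehat N)$ is injective.

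Let $Z\simeq B$ be the mapping cylinder of $\beta\colon X_k\to B$. The map $\alpha$ and the homotopy $\alpha\beta\simeq\mathrm{id}$ define a map $u\colon Z\to\widehat X$. It is the inclusion on $X_k$, and it is injective on $H_2$.

Lemma 4 gives a lift $\tilde u\colon Z\to Y$, whose restriction to $X_k$ is a section. By Lemma 7 and (3),

$$-\chi(X_k)\le-\chi(Y)\le-\chi(B)=-\tfrac12\chi(\partial B)\le\tfrac12\chi_-(\partial N_l).$$

Now apply Lemmas 3 and 6. For $d=1$ this is the required inequality. For $d=2$, divide by $3k$ and let $k\to\infty$. ∎

## 6. Proof of Proposition C

Use the frame $(-\phi,\phi)$, and put $K=\ker\phi$. Let $\widehat X^j\subset\widehat X$ be the union of the cells whose vertices all satisfy $\phi\le j$. It is connected, by the proof of Lemma 3. For $0\ne\lambda\in\mathbb ZG$, let $\lambda^*$ be the part of $\lambda$ on which $\phi$ is maximal.

**Suppose $r_y^*$ has the form $\pm g$.** The complex $\widehat X^j$ is obtained from $\widehat X^{j-1}$ by adding one vertex, one $x$-edge, one $y$-edge and one 2-cell. Since $\phi$ is maximal at only one element of $R$, the new 2-cell runs over the new $y$-edge exactly once. Since $\phi(x)\ne0$, the new $x$-edge joins the new vertex to an old one. So $\widehat X^j$ collapses to $\widehat X^{j-1}$, and $\pi_1\widehat X^0\to K$ is onto.

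Choose an integer $l$ with $\beta(\widehat X^0)\subset\{f_1\le l\}$, and let $S=f_1^{-1}(l)$. Since $S$ is connected and $\pi_1$-injective,

$$K=\pi_1\{f_1\le l\}\ *_{\pi_1S}\ \pi_1\{f_1\ge l\}.$$

The first factor is all of $K$, so the second equals $\pi_1S$. The second factor contains $\pi_1M$, where $M=f_1^{-1}[l,l+1]$ is $N$ cut along $S_1$. So $\pi_1S\to\pi_1M$ is onto. By (F2), $\phi$ is fibered.

**Suppose $\phi$ is fibered.** Then $K$ is finitely generated. So $\pi_1\widehat X^j\to K$ is onto for some $j$, and by translation for $j=0$. Hence the preimage $\widetilde X^0\subset\widetilde X$ of $\widehat X^0$ is connected.

Take a $y$-edge $e_g$ outside $\widetilde X^0$. Join its ends to $\widetilde X^0$ by paths of $x$-edges, and close up with an edge path in $\widetilde X^0$. The resulting cycle bounds an integral 2-chain $\lambda\sigma$. Comparing $y$-parts gives

$$\lambda r_y=g+(\text{terms on which }\phi<\phi(g)).$$

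By Lemma 1, $\lambda^*r_y^*\ne0$, so $\lambda^*r_y^*=g$. By Lemma 1 again, $r_y^*$ has only one term. Its coefficient is $\pm1$, like every coefficient of $r_y$. ∎

This completes the proof of the Theorem.
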